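\documentclass{elsarticle}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{exm}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Class 1 Signed Graphs and the Class Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behr proved that a signed simple graph has chromatic index $\Delta$ or $\Delta+1$, and asked for the proportion of signatures of $K_n$ that attain $\Delta$. We decide between the two values for every signature of every large regular graph of at least polylogarithmic degree that has no small cut between large sets and is either bipartite or not too close to bipartite. There are only two obstructions: an odd number of negative edges, and closeness to antibalance in odd order. Neither applies when $\Delta$ is odd. This gives an exact formula for the class ratio of all these graphs, and solves Behr's problem for all large $n$.
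\end{abstract}
\maketitle

\section{Introduction}

Edge coloring of signed graphs was introduced by Behr \cite{behr} and, independently, by Zhang, Lu, Luo, Ye and Zhang \cite{zhang}. Behr extended Vizing's Theorem to this setting: a signed simple graph needs either $\Delta$ colors (class $1$) or $\Delta+1$ colors (class $2$). The next question is which value occurs. For regular graphs of even degree it lies between two very different classical problems. An all-positive graph is always class $1$, by Petersen's $2$-factor theorem \cite{petersen}. An all-negative graph is class $1$ exactly when it has a $1$-factorization, and this is NP-complete to decide \cite{leven}.

To measure what happens in between, Behr defined the \emph{class ratio} $\mathcal C(\Gamma)$, the proportion of signatures of $\Gamma$ that are class $1$, and posed the problem of finding a formula for $\mathcal C(K_n)$. Later work has extended Vizing's bound to signed multigraphs \cite{lu} and has determined the class for special families, including wheels and $K_{r,t}$ with $r\ne t$ \cite{jtw}. Signed complete graphs have been settled for $n\le 6$ \cite{sehrawat}.

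We determine the class of every signature on a much larger family. Let $\Gamma$ be $\Delta$-regular on $n$ vertices, and let $L\le\Delta$ be a suitable power of $\log n$. Suppose that every cut with at least $\Delta/2$ vertices on each side has at least $L\Delta$ edges, and that $\Gamma$ is bipartite or at least $L\Delta$ edges away from bipartite. If $\Delta$ is odd, then every signature is class $1$. If $\Delta$ is even, then a signature is class $1$ if and only if it has an even number of negative edges and, when $n$ is odd, is at least $\Delta/2$ edges away from antibalance (Theorem \ref{main}). In particular, for large $n$,
\[
\mathcal C(K_n)=\begin{cases}1&\text{if $n$ is even,}\\[2pt]
\displaystyle\frac12-2^{-\binom{n-1}2}\sum_{i\ge1}\binom{n(n-1)/2}{(n-1)/2-2i}&\text{if $n$ is odd.}\end{cases}
\]
No expansion is assumed, and the cut condition is best possible up to the factor $L$ (Example \ref{sharp}).

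The closest earlier results concern the all-negative signature alone. They are the $1$-factorization theorem for dense graphs \cite{csaba}, the recent proof of the Overfull Conjecture for large graphs \cite{cfs}, and the theorem of Ferber and Jain \cite{fj} for graphs whose nontrivial eigenvalues are at most $\Delta^{1-\varepsilon}$ in absolute value. We use none of these theorems, but we borrow a plan from \cite{fj}: remove large pieces that are easy to color, and absorb the sparse remainder into one of them. We also use Karger's cut sampling \cite{karger,ks} and the idea of contracting random stars \cite{apers,gnt}. Connectivity under vertex sampling, a relative of Lemma \ref{signing}, was studied in \cite{censor}.

\section{Graphs and Signed Graphs}
\subsection{Graphs}

Graphs are simple unless they arise by contraction. We write $d_F(v)$ for the number of edges of $F$ at $v$, and $d_x(v)=\sum_{e\ni v}x_e$ for edge weights $x$. The number of edges of $R$ leaving a vertex set $X$ is $\partial_RX$. A \emph{fractional $f$-factor} is a weighting $x:E\to[0,1]$ with $d_x=f$. The \emph{double} of $R$ has vertices $(v,t)$, $t=\pm1$, and edges $(u,t)(v,-t)$ for $uv\in E(R)$. We write $\partial_R$ for its cuts as well.

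Asymptotic notation refers to $n\to\infty$ and is uniform in all other data. An event holds \emph{with high probability} (whp) if it fails with probability $O(n^{-10})$. We freely use the inequalities of Chernoff, Bernstein, McDiarmid \cite{mcd} and Freedman \cite{freedman}.

\begin{lem}[Karger and Stein \cite{ks}]\label{count}
Suppose a multigraph on at most $4n$ vertices has at most four components, each $\kappa$-edge-connected. For $\alpha\ge1$, at most $n^{O(\alpha)}$ vertex sets are left by at most $\alpha\kappa$ edges.
\end{lem}

Together with Chernoff's bound this gives \emph{cut sampling} \cite{karger}. If edges are kept independently with probability $p$, and $p\kappa$ is at least a large constant times $\log n$, then whp every cut keeps a fraction between $0.9p$ and $1.1p$ of its edges. The same holds for a cover with at most four sheets, if we sample edges of the base and count those that have a lift in the cut.

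\begin{lem}\label{flow}
Let $b:V(R)\to\mathbb R$. If $|\sum_{(v,t)\in Y}t\,b(v)|\le\varepsilon\,\partial_RY$ for every vertex set $Y$ of the double, then $b=d_z$ for some $z:E(R)\to[-\varepsilon,\varepsilon]$.
\begin{proof}
By Gale's theorem \cite{gale}, the double carries a flow with capacities $\varepsilon$ and net outflow $t\,b(v)$ at $(v,t)$. Measure it from the side $t=1$, and average over the two lifts of each edge.
\end{proof}
\end{lem}

\begin{lem}\label{tutte}
Let $f$ be an integer function with even sum on each component of $R$, and let $x\le1/2$ be a fractional $f$-factor. If edges of total weight at least $1$ leave every nonempty proper subset of a component, then $R$ has an $f$-factor.
\begin{proof}
Tutte's theorem \cite{tutte} requires, for every partition $X,Y,Z$ of $V(R)$, that $f(X)-f(Y)+\sum_{v\in Y}d_{R-X}(v)$ be at least the number of components $K$ of $R[Z]$ with $f(K)+e(K,Y)$ odd. Substituting $f=d_x$ shows that this quantity is at least $x(X,Z)+(1-x)(Y,Z)$, and so at least the weight leaving $Z$. No counted $K$ is a component of $R$, so each contributes at least $1$.
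\end{proof}
\end{lem}

\subsection{Signed Graphs}

A signed graph is a pair $\Sigma=(\Gamma,\sigma)$ with $\sigma:E(\Gamma)\to\{\pm1\}$, and $-\Sigma=(\Gamma,-\sigma)$. To \emph{switch} a vertex set is to negate the edges leaving it. A \emph{signing} is a map $\eta:V(\Gamma)\to\{\pm1\}$, and $uv$ is \emph{consistent} with $\eta$ if $\sigma(uv)=\eta(u)\eta(v)$. A subgraph is \emph{balanced} if all its circles are positive, or equivalently if it is consistent with some signing \cite{harary}. We call $\Sigma$ \emph{antibalanced} if $-\Sigma$ is balanced. The \emph{frustration index} $\varphi(\Sigma)$ is the least number of inconsistent edges over all signings. It is also the least number of edges whose deletion leaves a balanced graph.

If all degrees are even, then all cuts are even. In that case the number of inconsistent edges has the same parity as the number of negative edges, for every signing.

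\section{Edge Colorings}

A proper coloring with $2k$ or $2k+1$ colors labels the incidences with $\pm1,\dots,\pm k$, and also with $0$ in the second case. The labels at a vertex must be distinct, and $\gamma(u,uv)=-\sigma(uv)\gamma(v,uv)$ for each edge. Behr \cite{behr} showed that the possible color classes of a nonzero magnitude are the balanced subgraphs of maximum degree at most $2$, while the color $0$ occupies a matching.

Thus a $\Delta$-regular signed graph is class $1$ if and only if it decomposes into balanced $2$-factors together with, when $\Delta$ is odd, one perfect matching. By Petersen's theorem, every balanced regular graph of even degree is class $1$.

\begin{defn}
A regular signed graph $\Sigma$ of even degree $\Delta$ is \emph{admissible} if it has an even number of negative edges and, when its order is odd, $\varphi(-\Sigma)\ge\Delta/2$.
\end{defn}

\begin{lem}\label{necessary}
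A class $1$ regular signed graph of even degree is admissible.
\begin{proof}
Each of the $\Delta/2$ balanced $2$-factors has an even number of negative edges. If the order is odd, each contains an odd circle, which is negative in $-\Sigma$. These circles are edge-disjoint.
\end{proof}
\end{lem}

\section{The Class of a Regular Signed Graph}

\begin{defn}
A $D$-regular graph is \emph{$L$-solid} if
\begin{enumerate}[(S1)]
\item every cut with at least $D/2$ vertices on each side has at least $LD$ edges, and
\item it is bipartite, or at least $LD$ edges must be deleted to make it bipartite.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
There is a constant $C$ such that the following holds for all large $n$. Let $\Sigma$ be a $\Delta$-regular signed graph on $n$ vertices, with $\Delta\ge\log^Cn$, whose underlying graph is $(\log^Cn)$-solid. Then $\Sigma$ is class $1$ if and only if $\Delta$ is odd or $\Sigma$ is admissible.
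\end{thm}

We show that the edges consistent with a suitable random signing contain a large regular subgraph. Removing such subgraphs repeatedly leaves a graph $B$ of small degree. We then cut $B$ into short paths and complete these to balanced $2$-factors inside the first subgraph removed.

Until Section \ref{finish}, $\Sigma=(\Gamma,\sigma)$ is $D$-regular on a set $V$ of $n$ vertices, $\Gamma$ is $L$-solid, $L\ge\log^{1000}n$, and $D\ge L^2$. Since $\Gamma$ is simple,
\begin{equation}\label{iso}
\partial_\Gamma X\ge D\min(|X|/2,\,L)\qquad\text{whenever }|X|\le n/2 .
\end{equation}

\subsection{The Four-Fold Cover}

Put $q_0=\lceil\log n\rceil$ and $q_1=(2q_0^3)^{10}$. We distinguish three types.
\begin{description}
\item[Type I:] $\varphi(-\Sigma)\le q_1D$. Switch so that exactly $\varphi(-\Sigma)$ edges are positive, call them \emph{special}, and put $q=q_1$.
\item[Type II:] $\varphi(\Sigma)\le q_1D<\varphi(-\Sigma)$. Here $\Gamma$ is not bipartite. Switch so that exactly $\varphi(\Sigma)$ edges are negative, call them \emph{special}, and put $q=q_1$.
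\item[Type III:] otherwise. No edge is special, and $q=q_0$.
\end{description}
Put $s=2q^3$ and $m=s^{10}$, so that $m=o(L)$. The set $Q$ of special edges has $|Q|\le qD$, and $d_Q\le D/2$ by minimality. The other edges are \emph{ordinary}. They form a graph $\Gamma^\circ$ of minimum degree at least $D/2$, which is connected by (S1). By (S2) and the choice of $q$:
\begin{equation}\label{gap}
\begin{gathered}
\text{on $\Gamma^\circ$, each of the signatures $\sigma$, $-\sigma$ and $-1$}\\
\text{is balanced or has frustration index at least $mD$.}
\end{gathered}
\end{equation}

Let $G=\{\pm1\}^2$, and give the edge $e$ the \emph{gain} $(\sigma(e),-1)\in G$. The cover $\tG$ has vertex set $V\times G$, and $(u,a,t)$ is joined to $(v,\sigma(uv)a,-t)$ for each ordinary edge $uv$. For $S\subseteq V\times G$, write $\partial S=\partial_{\tG}S$ and $S_v=\{g:(v,g)\in S\}$. We call $S$ \emph{trivial} if $\partial S=0$. We say that $S$ \emph{cuts} an ordinary edge if one of its lifts leaves $S$. If $uv$ is not cut, then $S_v$ is $S_u$ multiplied by the gain of $uv$.

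\begin{lem}\label{cover}
If $S$ lies in a component $K$ of $\tG$, then
\[\partial S\ge\tfrac1{100}D\min(|S|,|K\setminus S|,m).\]
\begin{proof}
As $\tG$ is simple with minimum degree at least $D/2$, we may assume that $|S|$ and $|K\setminus S|$ exceed $D/4$. Suppose $\partial S<mD/100$.

Group the vertices $v$ according to $S_v$ up to translation. There are at most $16$ groups, and fewer than $mD/100+|Q|<mD/50$ edges of $\Gamma$ leave each. By (\ref{iso}), all but $16m/25$ vertices lie in one group, on which $S_v=g_vT$ for a fixed set $T$.

The fibers of $K$ are cosets of the subgroup $G_0$ formed by the gains of closed walks. The set $T$ is a nonempty proper subset of such a coset. Hence some homomorphism $\chi:G\to\{\pm1\}$ is trivial on the stabilizer of $T$ but not on $G_0$. Applying $\chi$ to the gains gives one of the signatures in (\ref{gap}), and it is unbalanced. Yet all uncut ordinary edges inside the large group are consistent with $v\mapsto\chi(g_v)$. So its frustration index is less than $mD$, a contradiction.
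\end{proof}
\end{lem}

By cut sampling with $p=\Theta(\log n/D)$, the graph $\Gamma^\circ$ has a spanning tree of which every $S$ cuts $O(\partial S\log n/D)$ edges. Fix such a tree and a root, and order $V$ by a depth-first walk. The \emph{kind} of $v$ is the gain of the tree path from the root to $v$. A list of vertices is \emph{split} by $S$ if $S_v$ is not constant on it. If $u,v$ have the same kind and $S_u\neq S_v$, then the walk between them contains a cut edge. The walk uses each edge twice, so we have the following.
\begin{quote}
$(\ast)$ List vertices of one kind in order, allowing repetitions, and divide the list into intervals. Then $S$ splits $O(\partial S\log n/D)$ intervals.
\end{quote}

Divide the vertices of each kind, in order, into \emph{blocks} of size $s$. Merge the fewer than $4s$ vertices left over with one of the blocks, and call the result the \emph{last block}. By assigning blocks at random, fix a partition $V_1,\dots,V_m$ of $V$ into unions of blocks such that every vertex has $\Theta(D/m)$ neighbors in $\Gamma^\circ$ in each $V_i$.

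There are too many sets $S$ for a union bound, so we approximate them. Call $Z\subseteq V\times G$ \emph{rich} if every vertex of $\tG$ has $\Theta(D/m)$ neighbors in $Z$. A \emph{star map} $\pi$ to $Z$ sends each vertex of $\tG$, independently, to a uniformly random neighbor in $Z$. Let $\N_\pi=\{\pi^{-1}(Y):Y\subseteq Z\}$.

If $Z$ is rich, then with probability $1-n^{-100}$ or more, every $\pi^{-1}(z)$ has size $\Omega(m)$. Contracting these sets then leaves components that are $\Omega(mD)$-edge-connected, by Lemma \ref{cover}. Lemma \ref{count} now gives
\begin{equation}\label{sum}
\sum_{S\in\N_\pi\text{ nontrivial}}\exp\Bigl(-\frac{\partial S}{D\sqrt m}\Bigr)\le n^{-100}.
\end{equation}

\begin{lem}\label{net}
There is a family $\N$ of subsets of $V\times G$ with these properties.
\begin{enumerate}[(i)]
\item For every $S$, some $S'\in\N$ has $|S\triangle S'|=O(\partial S/D)$, and hence $\partial S'=O(\partial S)$.
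\item Every nontrivial $S\in\N$ has $\partial S=\Omega(mD)$, and the sum in (\ref{sum}), taken over $\N$, is at most $n^{-98}$.
\end{enumerate}
\begin{proof}
Choose $i$ uniformly, and let $\pi$ be a star map to $V_i\times G$. A vertex $p$ lies in $S\triangle\pi^{-1}(S)$ exactly when the edge $p\pi(p)$ leaves $S$. Each edge at $p$ is chosen with probability $O(1/D)$. So $|S\triangle\pi^{-1}(S)|=O(\partial S/D)$ with probability at least $1/2$. Take $n^2$ independent choices of $(i,\pi)$, and let $\N$ be the union of the families $\N_\pi$. There are only $2^{4n}$ sets $S$, so both properties hold whp.
\end{proof}
\end{lem}

We will often use that $qsD=o(\partial S)$ for nontrivial $S\in\N$.

\subsection{Random Signings}

Fix $\iota\in\{0,1,2\}$ with $\iota\equiv n\pmod 2$. Choose $\eta$ independently on the blocks, uniformly subject to having sum $\iota$ on the last block and sum $0$ on every other block. Any two vertices receive any two given signs with probability $1/4+O(1/s)$.

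Let $V^\pm=\eta^{-1}(\pm1)$, and let $\Gamma_\eta$ be the graph of consistent ordinary edges. Its double is the subgraph of $\tG$ induced by
\[U=\{(v,\eta(v),t):v\in V,\ t=\pm1\}.\]
For $b:V\to\mathbb R$ put
\[
\ip bS=\sum_{(v,a,t)\in S\cap U}t\,b(v)=\sum_vy_vb(v),
\qquad y_v=\sum_{t:\,(v,\eta(v),t)\in S}t .
\]
Thus $\ip{d_F}S=\sum_{uv\in F}(y_u+y_v)$. An edge of $\Gamma_\eta$ contributes $0$ unless one of its lifts in $U$ leaves $S$.

\begin{defn}
Let $R$ be a subgraph of $\Gamma_\eta$, and let $U_R$ be the part of $U$ over $V(R)$. We call $R$ \emph{dominant} if every $Y\subseteq U_R$ equals $S\cap U_R$ for some $S$ with $\partial S=O(\partial_RY)$.
\end{defn}

\begin{lem}\label{signing}
Whp the following hold.
\begin{enumerate}[(i)]
\item Every vertex of $\tG$ has a fraction $1/2+o(1)$ of its neighbors in $U$.
\item $\Gamma_\eta$ is dominant.
\item $\ip{d_{\Gamma_\eta}-D/2}S=o(\partial S)$ for every nontrivial $S\in\N$.
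\end{enumerate}
\begin{proof}
McDiarmid's inequality over the blocks gives (i). It also shows that whp every $Z_i=U\cap(V_i\times G)$ is rich.

(ii) Let $\partial^iS$ count the edges leaving $S$ that avoid $V_i\times G$. Fix a small constant $\delta>0$. Call a star map $\pi$ to $Z_i$ \emph{good} if
\[\partial^iS\le5\,\partial_{\Gamma_\eta}(S\cap U)+\delta\,\partial S\qquad\text{for all }S\in\N_\pi .\]
Condition on $\eta|_{V_i}$, with $Z_i$ rich, and on a map $\pi$ satisfying (\ref{sum}). Each edge counted by $\partial^iS$ lies inside $U$ with probability at least $1/5$. A block affects $O(sD)$ of these edges, and each edge is affected by at most two blocks. So the inequality fails for a given $S$ with probability $\exp(-\Omega(\partial S/sD))$. By (\ref{sum}) and Markov's inequality, whp $\eta$ is such that, for every $i$, a star map to $Z_i$ is good with probability $1-o(1)$. Fix such an $\eta$.

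Given $Y\subseteq U$, choose $S$ with $S\cap U=Y$ and $\partial S$ minimum. Put $h=\partial_{\Gamma_\eta}Y$. Choose $i$ uniformly and a star map $\pi$ to $Z_i$, and put $S'=\pi^{-1}(S)$ and $X=S\triangle S'$. The bounds
\[|X|=O(\partial S/D),\qquad |X\cap U|=O(h/D),\qquad \partial S-\partial^iS=O(\partial S/m)\]
hold in expectation. The first two follow as in Lemma \ref{net}, since $p\pi(p)$ lies inside $U$ when $p\in U$. By Markov's inequality, all three hold for some $i$ and some good $\pi$.

Let $S''$ agree with $S$ on $U\cup(V_i\times G)$ and with $S'$ elsewhere. Compare $S''$ with $S'$ on the edges avoiding $V_i\times G$, and with $S$ on the other edges. This gives
\[\partial S''\le\partial^iS'+D|X\cap U|+(\partial S-\partial^iS)+O(D/m)|X| .\]
Since $\pi$ is good, $\partial^iS'\le5h+5D|X\cap U|+\delta(\partial S+D|X|)$. By minimality,
\[\partial S\le\partial S''\le O(h)+O(\delta+1/m)\,\partial S,\]
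and so $\partial S=O(h)$ if $\delta$ is small enough.

(iii) For $p=(v,a,t)$ write $t(p)=t$, and put $t(S)=\sum_{p\in S}t(p)$. The quantity $\ip{d_{\Gamma_\eta}}S$ is the sum of $t(p)$ over the edges $pp'$ inside $U$ with $p\in S$ and $p'\notin S$. The same sum over all edges of $\tG$ equals $Dt(S)+O(|Q|)$. So $\ip{d_{\Gamma_\eta}}S$ has mean $Dt(S)/4+O(qD+\partial S/s)$, while $\ip{D/2}S$ has mean $Dt(S)/4+O(D)$.

The blocks affect the first quantity as in (ii). A block affects the second by $O(sD)$, and not at all unless it is split or is the last block. By $(\ast)$, the squares of all these effects sum to $O(s^2D\,\partial S\log n)$. A deviation of $\partial S/s$ therefore has probability at most $2\exp(-\Omega(\partial S/(s^4D\log n)))$. As $\sqrt m=s^5$, Lemma \ref{net}(ii) completes the proof.
\end{proof}
\end{lem}

From now on, $\eta$ always satisfies the conclusions of Lemma \ref{signing}.

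\begin{lem}\label{dominant}
Let $R$ be dominant.
\begin{enumerate}[(i)]
\item The unions of components of its double are the sets $S\cap U_R$ with $S$ trivial.
\item If $K$ is a component of $R$ or of its double, and $Y\subseteq K$, then $\partial_RY=\Omega(D\min(|Y|,|K\setminus Y|,m))$.
\item Suppose $R$ is spanning. If $\sigma$ is unbalanced on $\Gamma^\circ$, then $R$ is connected. Otherwise $R$ has two components, and every inconsistent ordinary edge joins them.
\end{enumerate}
\begin{proof}
Part (i) is immediate. By Lemma \ref{cover}, a set $S$ with $\partial S<mD/100$ differs from a trivial set in $O(\partial S/D)$ vertices. This gives (ii) for the double, and lifting $Y$ to one component of the double gives it for $R$.

For (iii), lift a union of components of $R$ to $U$, and extend it to a trivial set $S$. Every component of $\tG$ meets $U$, so the extension is unique and hence invariant under $t\mapsto-t$. Thus $S$ is a union of components of the two-fold cover with edges $(u,a)(v,\sigma(uv)a)$. That cover is connected if $\sigma$ is unbalanced on $\Gamma^\circ$. Otherwise it has two components, exchanged by $a\mapsto-a$, and (iii) follows.
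\end{proof}
\end{lem}

\subsection{Completing a Factor}

Let $k\ge1$ with $kn$ even. An edge set $F$ with $d_F\le k$ \emph{fits} $k$ if
\[
\sum_{uv\in F}(\eta(u)+\eta(v))=k\iota\ \text{ in Type I},\qquad
e_F(V^+,V^-)\equiv k|V^+|\ (\mathrm{mod}\ 2)\ \text{ in Type II}.
\]
There is no further condition in Type III.

\begin{lem}\label{fits}
If $F$ fits $k$ and $f=k-d_F$, then $\ip fS=0$ for all trivial $S$. Moreover, $f$ has even sum on each component of any dominant spanning subgraph $R$.
\begin{proof}
Let $S$ be trivial, and let $z(v,a)$ be the sum of all $t$ with $(v,a,t)\in S$. Then $z(u,a)=-z(v,\sigma(uv)a)$ on ordinary edges. So the part of $z$ that is even in $a$ vanishes unless $\Gamma$ is bipartite, in which case it is a multiple of the function $\beta:V\to\{\pm1\}$ that records the side. The odd part vanishes outside Type I, and in Type I it is a multiple of $a$. Thus $y$ is a combination of $\beta$ and $\eta$, each occurring only in the case named. We have $\sum\beta f=0$ by regularity, and $\sum\eta f=0$ in Type I because $F$ fits.

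In Type I, $R$ is bipartite with sides $V^\pm$. By Lemma \ref{dominant}(i) and what we have just proved, $f$ has equal sums on the two sides of each component. In Type II the components are $V^+$ and $V^-$, and in Type III $R$ is connected. The parity claim follows in each case.
\end{proof}
\end{lem}

\begin{lem}\label{complete}
Let $R$ be a dominant spanning subgraph, let $d=\Theta(D)$, and let $F$ fit $k$. Put $f=k-d_F$ and $g(v)=f(v)d/(k\,d_R(v))$. Suppose that the nonzero values of $g$ are $\Theta(1)$, and that for every vertex $v$ and every nontrivial $S\in\N$:
\begin{enumerate}[(a)]
\item $\sum_{u\in N_R(v)}|g(u)-1|=o(D)$;
\item the sum of $|g(u)-1|+|g(u')-1|$ over the edges $uu'$ of $R$ cut by $S$ is $o(\partial S)$;
\item $\ip{f-(k/d)d_R}S=o(k\,\partial S/D)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item Let $k\le2$, and keep each edge of $R$ independently with probability $p\ge\log^3n/D$. Whp the kept edges contain an $f$-factor.
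\item Let $1/130\le(k/d)g(u)g(v)\le2/15$ on all edges $uv$ of $R$. Label these edges independently \emph{in} with probability $1/300$, \emph{free} with probability $1/2$, and \emph{out} otherwise. Whp some $f$-factor of $R$ contains all in-edges and no out-edges.
\end{enumerate}
\begin{proof}
Let $W=f^{-1}(0)$ and $R'=R-W$. We first show that $R'$ is dominant. Given $Y\subseteq U_{R'}$, choose $S$ with $S\cap U_{R'}=Y$ and $\partial S$ minimum, and take $S'\in\N$ as in Lemma \ref{net}. Let $Y'\subseteq U$ agree with $Y$ on $U_{R'}$ and with $S'$ over $W$. Since $R$ is dominant, $\partial_RY'=\Omega(\partial S)$. An edge of the double of $R$ that leaves $Y'$ and has an end over $W$ either leaves $S'$ or joins that end to $S\triangle S'$. By (b) and (a), there are $o(\partial S')+o(D)|S\triangle S'|=o(\partial S)$ such edges. Hence $\partial_{R'}Y=\Omega(\partial S)$. By Lemma \ref{dominant}(i), deleting $W$ disconnects no component of $R$.

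Next put $x^0_{uv}=(k/d)g(u)g(v)$ and $b=f-d_{x^0}$. Then $b$ vanishes on $W$, and $\max|b|=o(k)$ by (a). For $S'\in\N$ we have $\ip b{S'}=o(k\,\partial S'/D)$, by (b) and (c) if $S'$ is nontrivial and by Lemma \ref{fits} otherwise. With $Y,S,S'$ as above,
\[|\ip bY|=|\ip bS|\le|\ip b{S'}|+o(k)|S\triangle S'|=o(k/D)\,\partial_{R'}Y .\]
So Lemma \ref{flow} corrects $x^0$ to a fractional $f$-factor $x$ of $R'$ with $x_e=(1+o(1))x^0_e$.

In (i), call the kept edges free. Put $\xi_e=x_e/p$ on them and $\xi_e=0$ elsewhere. In (ii), let $p=1/2$, and put $\xi_e=1$, $2(x_e-1/300)$ or $0$ according as $e$ is in, free or out. In both cases $\mathbb E\xi_e=x_e$ and $\xi_e=O(k/pD)$. On free edges, $\xi_e=\Theta(k/pD)$ and $\xi_e\le2/7$.

The components of the double of $R'$ are $\Omega(D)$-edge-connected. By Bernstein's inequality and Lemma \ref{count}, whp $\ip{f-d_\xi}Y=o(k/D)\partial_{R'}Y$ for all $Y$. Whp the graph $J$ of free edges of $R'$ also contains a fraction $\Theta(p)$ of every cut. So Lemma \ref{flow} lets us change $\xi$ by $o(k/pD)$ on each edge of $J$ and obtain $d_\xi=f$.

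Finally we apply Lemma \ref{tutte} to $J$, after subtracting the in-edges from $f$. The parity condition holds by Lemma \ref{fits}. Let $X$ be a nonempty set containing at most half of a component. By Lemma \ref{dominant}(ii), the weight leaving $X$ in $J$ is $\Omega(k\min(|X|,m))$. This is at least $1$ unless we are in case (i) and $|X|$ is bounded. Then all weights are $o(1)$, so the weight leaving $X$ is $f(X)\ge1$ if $|X|=1$, and at least $2-o(1)$ otherwise.
\end{proof}
\end{lem}

\subsection{Removing Balanced Subgraphs}

We make two observations for use in the next two lemmas.

First, Lemma \ref{complete} applies with $R=\Gamma_\eta$ and $d=D/2$ whenever $F\subseteq Q$ fits $k$ and $|F|\le\lceil k/2\rceil$, where $k$ is $1$ or even. Indeed,
\[g(v)=(1+o(1))\,\frac{f(v)}k\cdot\frac D{D-d_Q(v)},\]
so the nonzero values of $g$ lie in $[1/2-o(1),2+o(1)]$. Also $|g(v)-1|\le o(1)+O(d_Q(v)/D+d_F(v)/k)$, and the last term sums to $O(q)$ over $V$. This gives (a) and (b), and (c) follows from Lemma \ref{signing}(iii).

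Second, suppose a regular spanning subgraph of degree at least $D/2$ contains a random set of ordinary edges, each chosen independently with probability at least $0.49$. By cut sampling, whp it contains a third of the ordinary edges cut by any $S$. The edges across a cut of $\Gamma^\circ$, those inside the sides of a bipartition, and those inconsistent with a signing of $-\Sigma$ are all edge sets of this form. To see this, take $S=X\times G$, $S=\{t=\beta(v)\}$ or $S=\{at=\tau(v)\}$. In particular, by (\ref{iso}) and (S2), the subgraph is $(L/4)$-solid.

\begin{lem}\label{odd}
If $D$ is odd, then $\Sigma$ has a perfect matching whose deletion leaves an admissible $(L/4)$-solid signed graph.
\begin{proof}
Here $n$ is even. Changing one value of a signing changes the parity of the number of inconsistent edges. So for one choice of $\iota\in\{0,2\}$, that number is always even. Make this choice. It now suffices to find a consistent perfect matching whose deletion leaves an $(L/4)$-solid graph.

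The set $F=\emptyset$ fits $k=1$, except in Type I with $\iota=2$ and in Type II with $|V^+|$ odd. In these two cases $Q\neq\emptyset$. For if $Q=\emptyset$, then in Type I the value $\iota=0$ gives an even number $e(V^+)+e(V^-)=2e(V^+)$ of inconsistent edges, and in Type II the number of inconsistent edges is $e(V^+,V^-)\equiv|V^+|\pmod2$.

In these cases fix a special edge. With probability at least $1/5$, it lies inside $V^+$ (Type I) or joins $V^+$ to $V^-$ (Type II). It is then consistent, and by itself it fits $k=1$. Now apply Lemma \ref{complete}(i) with $p=1/2$, and use the second observation.
\end{proof}
\end{lem}

We call Type I with $n$ odd the \emph{odd case}.

\begin{lem}\label{extract}
Let $D$ be even and $\Sigma$ admissible. Let $k=2\lfloor D/128\rfloor$ and $\iota\in\{0,1\}$. There are a signing $\eta$ as in Lemma \ref{signing} and a consistent $k$-regular spanning subgraph $H$ with these properties.
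\begin{enumerate}[(i)]
\item $H$ contains two edge-disjoint dominant spanning subgraphs.
\item In the odd case $H$ has $k/2$ special edges, all inside $V^+$. Otherwise it has none.
\item $\Sigma-E(H)$ is admissible and $(L/4)$-solid.
\item If $n$ sets of at least $\log^2n$ edges are given in advance, then $H$ can be chosen to miss at least a third of each.
\end{enumerate}
\begin{proof}
Choose $\eta$, and then label all edges of $\Gamma$ as in Lemma \ref{complete}(ii). Outside the odd case take $F=\emptyset$.

In the odd case $|Q|\ge D/2$. Call $v$ \emph{heavy} if $d_Q(v)\ge0.4D$. If there is a heavy vertex, fix one, $v_0$, and call the special edges at $v_0$ candidates. If there is none, all special edges are candidates. Each candidate lies inside $V^+$ with probability at least $1/5$, so we may choose $\eta$ such that a tenth of them do. Whp at least $k/2$ of these are not out. Let $F$ consist of $k/2$ such edges.

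In all cases $F$ fits $k$, and it does not depend on the labels of ordinary edges. Add to $F$ the factor given by Lemma \ref{complete}(ii), and call the result $H$. Then (ii) holds. Splitting the in-edges of $\Gamma_\eta$ at random into two halves gives (i), by cut sampling. Since $H$ has no out-edges, whp (iv) holds and $\Sigma'=\Sigma-E(H)$ is $(L/4)$-solid. As $H$ is balanced with even degrees, $\Sigma'$ has an even number of negative edges.

It remains to show that $\varphi(-\Sigma')\ge D'/2$ for odd $n$, where $D'=D-k$. In Types II and III this follows from (\ref{gap}) and the second observation. In Type I, put $Q'=Q\setminus F$, so that $|Q'|\ge D'/2$. We count the positive edges of $\Sigma'$ after switching a set $X$ with $|X|\le n/2$. If $|X|\ge10q$, then at least $4qD$ ordinary edges of $\Gamma$ leave $X$, and a third of them survive, which is enough. Otherwise the count is
\[|Q'|+\sum_{v\in X}\bigl(D'-2d_{Q'}(v)\bigr)+O(q^2),\]
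with no error term if $|X|\le1$. A term of the sum is at least $0.1D$ if $v$ is not heavy, at least $-k$ if $v$ is heavy, and at least $0$ if $v=v_0$. So the count is at least $|Q'|$ if there is at most one heavy vertex. If there are $j\ge2$ heavy vertices, then $j=O(q)$ and $|Q'|\ge0.4jD-j^2-k/2$. The count is then at least $j(0.4D-k)-k-O(q^2)>D/2$.
\end{proof}
\end{lem}

\subsection{Absorbing the Remainder}

\begin{lem}\label{absorb}
Let $\Sigma$, $\eta$ and $A=H$ be as in Lemma \ref{extract}. Let $B$ be an admissible regular spanning subgraph of $\Sigma-E(A)$, of even degree $D_B$ with $D/(2s^4)\le D_B\le D/s^4$. Suppose every vertex meets at least $m$ inconsistent ordinary edges of $B$. Then $A\cup B$ is class $1$.
\begin{proof}
Put $r=\lfloor D/s\rfloor$. We find $r$ edge-disjoint balanced $2$-factors of $A\cup B$ that cover $B$. What remains is a regular subgraph of $A$ of even degree, which is balanced and so class $1$.

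Let $D_A$ be the degree of $A$, and let $A_1,A_2$ be its two dominant subgraphs. In the odd case, let $x$ be a vertex meeting the most special edges of $A$. Outside the odd case there is no vertex $x$, and conditions involving it are void.

\medskip\noindent\emph{Step 1: Bundles.}
A \emph{bundle} is a union of at most three disjoint paths of bounded length, each with an even number of inconsistent edges, and none with $x$ in its interior. A bundle can be made consistent by changing $\eta$ at some of its interior vertices. We divide $B$, together with some edges of $A_1$ called \emph{connectors}, into edge-disjoint bundles. Each vertex of a bundle will meet an edge of $B$ in that bundle, so each vertex lies in at most $D_B$ bundles.

Deleting $x$ removes at most $\min(|X|,D)$ edges leaving a set $X\not\ni x$. So by Lemma \ref{dominant}(ii), it disconnects no component of $A_1$, and the components of $A_1-x$ are $\Omega(D)$-edge-connected. Cut sampling gives a forest $T$ with the same components as $A_1-x$ and with $\partial_TY=O(\partial_{A_1}Y\log n/D)$ for all $Y\subseteq U$. In particular, $T$ has maximum degree $O(\log n)$.

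Assign each inconsistent ordinary edge of $B$ to one of its ends, its \emph{owner}. Using an orientation with nearly equal in- and out-degrees, we arrange that $x$ owns nothing and every other vertex owns at least $m/3$ edges.

We treat the special edges of $B$ first. Outside the odd case their number is even, since $B$ has an even number of negative edges, and we pair them arbitrarily. In the odd case, let $b_x$ of them meet $x$ and let $b'$ avoid it. Admissibility of $B$, used before and after switching $x$, gives
\[b_x+b'\equiv D_B/2\pmod2,\qquad b_x+b'\ge D_B/2,\qquad b'\ge b_x-D_B/2 .\]
Declare $D_B/2$ of them \emph{single}, taking as many at $x$ as possible. Pair the rest so that no pair has both edges at $x$.

Each single edge or pair forms one or two paths. If such a path has an odd number of inconsistent edges, extend it at an end $z\ne x$ by a connector $zu\in A_1\setminus T$ and an edge $uu'$ owned by $u$. Here $u$ and $u'$ are new to the bundle and different from $x$. This can be done greedily, with no vertex giving up more than $m/6$ of its edges. Indeed, there are at most $qD$ extensions, so only $o(D)$ vertices reach this limit, while $z$ has $\Omega(D)$ unused edges in $A_1\setminus T$. The results are the \emph{special bundles}.

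An even number of inconsistent edges remain, all ordinary. By Lemma \ref{dominant}(iii), after changing the owner of at most one edge not at $x$, each component of $T$ owns an even number of them. So $T$ has a subforest whose vertices of odd degree are exactly those that own an odd number. Use each edge $uv$ of this subforest as a connector, and add an edge owned by $u$ and one owned by $v$ to form a path of length three. Every vertex other than $x$ now owns an even number of unused edges, at least $m/7$. Pair these into paths of length two, called \emph{cherries}. Each consistent ordinary edge of $B$ is a bundle by itself. We call these edges and the paths of length three just formed \emph{plain}.

In Type I, give the edge $uv$ the \emph{charge} $(\eta(u)+\eta(v))/2$. Connectors and plain bundles have charge $0$. A cherry lies inside $V^+$ or $V^-$, with charge $2$ or $-2$ respectively. A special bundle has charge $\pm1$ if it came from a single edge, and $0$ or $\pm2$ if it came from a pair. By adding at most one disjoint cherry to each special bundle, make these charges $1$ and $0$ respectively. This is possible because there are $\Omega(mD)$ cherries on each side. The total charge of $B$ is $\iota D_B/2$, so equally many cherries remain in $V^+$ and in $V^-$.

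\medskip\noindent\emph{Step 2: Batches.}
We group the bundles into \emph{batches} of size $r$, padding with empty bundles where needed. Plain bundles are put in \emph{plain batches}. Sort the remaining cherries by the kind and the sign of their centers. List each of the eight classes in the order of the centers, and divide it into full \emph{cherry batches}, leaving fewer than $r$ cherries over.

In Type I, dissolve at most four cherry batches so that equally many lie in $V^+$ and in $V^-$. Then merge the cherries left over in pairs, one from each side, into bundles of charge $0$.

In every type, the special bundles and the leftover bundles go into \emph{irregular batches}, which contain $O(qD)$ bundles in all. In the odd case, the $D_B/2$ bundles of charge $1$ are padded to form a batch of their own.

\medskip\noindent\emph{Step 3: Distribution.}
We distribute the batches, one at a time, among parts $F_1,\dots,F_r$. A bundle is \emph{allowed} in a part if it shares no vertex with the current part. For each batch, choose a uniformly random bijection to the parts that uses only allowed pairs. Each bundle is forbidden in $O(D_B)$ parts. We stop if some part forbids more than $D_B\log^2n$ bundles of the next batch. Until then, a fraction at most $\alpha=O(\log^2n/s^3)$ of each row and each column is forbidden, so such bijections exist by Hall's theorem.

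Each allowed pair is used with conditional probability $(1+O(\alpha))/r$. To see this, let $P$ be allowed in parts $i$ and $j$, and take a bijection with $P\mapsto j$ and $P'\mapsto i$. There are $(1-O(\alpha))r$ bundles $P''\mapsto j''$ for which we may change to $P\mapsto i$, $P'\mapsto j''$, $P''\mapsto j$. Each resulting bijection arises at most $r$ times. So the probabilities of $P\mapsto i$ and $P\mapsto j$ agree up to a factor $1+O(\alpha)$.

The usual exponential moment bound now gives the following. If the bundles have weights in $[0,\omega]$ with total $\Lambda$, and $\tau\ge10\Lambda/r$, then a given part receives weight at least $\tau$ with probability at most $e^{-\tau/2\omega}$. For example, weight each bundle by the number of bundles of a given batch that it meets. Then $\omega=O(D_B)$ and $\Lambda=O(rD_B)$, so whp the process never stops.

In the same way, whp the following hold for every $i$.
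\begin{enumerate}[(P1)]
\item $V(F_i)$ contains at most a fraction $1/\log n$ of each neighborhood in $\Gamma$. In the odd case the same holds for the set of vertices joined to $x$ by special edges of $A$, if it has at least $3r$ elements. (Here $\omega=O(1)$.)
\item In the odd case, if $x$ meets fewer than $3r$ special edges of $A$, then at most $D/\log n$ special edges of $A$ meet $V(F_i)$. (Here $\omega=O(r)$ and $\Lambda=O(D_BD)$.)
\item For every nontrivial $S\in\N$, at most $\partial S/\log n$ edges cut by $S$ meet $V(F_i)$. (Here $\omega=O(D)$ and $\Lambda=O(D_B\partial S)$, and we use Lemma \ref{net}(ii).)
\end{enumerate}
We claim that whp also
\begin{equation}\label{flux}
\ip{d_{F_i}}S=o(\partial S/D)\qquad\text{for all $i$ and all nontrivial }S\in\N .
\end{equation}

Fix $S$, and put $w(P)=\ip{d_P}S$ for each bundle $P$. Define $y'$ like $y$, but with $-\eta$ in place of $\eta$. Along an uncut ordinary edge $uv$ we have $y_u=-y_v$ and $y'_u=-y'_v$ if it is consistent, and $y_u=-y'_v$ if it is not. So if none of its edges is cut, a plain bundle has $w=0$, and a cherry with center $v$ has $w=2(y_v-y'_v)$. The latter value is constant on any cherry batch whose centers are not split by $S$.

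We may therefore write $w(P)=\nu+\zeta(P)$, where $\nu$ depends only on the batch and $\zeta=O(1)$. We can take $\zeta(P)=0$ unless $P$ has a cut edge, or its batch is irregular or split. Call the bundles with $\zeta\ne0$ \emph{exceptional}. By $(\ast)$ there are $O(\partial S)$ of them.

Weight each bundle by the number of exceptional bundles it meets. Then $\omega=O(D_B)$ and $\Lambda=O(D_B\partial S)$. So at most $\partial S/s^2$ exceptional bundles meet $F_i$, except with probability $\exp(-\Omega(\partial S/D))$. In that event the conditional means of the values of $\zeta$ received by $F_i$ sum to
\[\frac1r\sum_P\zeta(P)+O\Bigl(\frac{(\alpha+s^{-2})\,\partial S}r\Bigr)=\frac1r\sum_P\zeta(P)+o(\partial S/D).\]
The conditional variances sum to $O(\partial S/r)$. By Freedman's inequality, a further deviation of $\partial S/(D\log n)$ has probability at most $2\exp(-\Omega(\partial S/(Ds\log^2n)))$. Every part receives one bundle from each batch. So by Lemma \ref{net}(ii), whp for all $i$ and $S$,
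\[\ip{d_{F_i}}S=\frac1r\sum_Pw(P)+o(\partial S/D).\]

The connectors contribute $O(qD+\partial S\log n/D)$ to $\sum_Pw(P)$, and $B$ contributes $D_B\ip1S$. Since $A$ is regular and consistent, $D_A\ip1S=\ip{d_A}S=O(\partial S+qD)$. Hence $\sum_Pw(P)=o(r\,\partial S/D)$, which proves (\ref{flux}).

Fix a distribution with all these properties. In Type I with $n$ even, every part has charge $0$. In the odd case, $D_B/2$ parts have charge $1$ and the others have charge $0$. To each of the latter, add its own special edge of $A$; this edge is consistent and has charge $1$. By (P1) or (P2), we can choose these edges greedily so that they avoid $V(F_i)\setminus\{x\}$. The vertex $x$ is at most an end of a path of $F_i$, so $F_i$ still has maximum degree at most $2$, and it can still be made consistent by changing $\eta$ at vertices of degree $2$. One extra edge does not affect (\ref{flux}), and it changes the bounds in (P1) and (P3) negligibly.

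\medskip\noindent\emph{Step 4: Completion.}
Each $F_i$ fits $k=2$. In Type I, it has charge $\iota$. In Type II, an edge joins $V^+$ to $V^-$ exactly when it is special or inconsistent but not both, and each bundle has an even number of special edges and an even number of inconsistent edges.

Let $R$ consist of the ordinary edges of $A$ that are not connectors. It contains $A_2$, so it is dominant. The edges of $A$ outside $R$ are a subforest of $T$ and $O(qD)$ further edges. With $d=D_A$ and $F=F_i$, the function $g$ of Lemma \ref{complete} has nonzero values $\Theta(1)$, and
\[|g(v)-1|=O\bigl(\mathbf 1[v\in V(F_i)]+d_{A\setminus R}(v)/D\bigr).\]
So (P1) and (P3) give (a) and (b). Condition (c) follows from (\ref{flux}), because
\[f-\frac2{D_A}d_R=-d_{F_i}+\frac2{D_A}d_{A\setminus R},\qquad \ip{d_{A\setminus R}}S=O(qD+\partial S\log n/D).\]

Partition the edges of $R$ uniformly at random into $R_1,\dots,R_r$. By Lemma \ref{complete}(i) with $p=1/r$ and a union bound, we may assume that each $F_i$ extends to a $2$-factor by edges of $R_i$. The added edges are consistent and avoid the vertices of degree $2$ in $F_i$. So each of these $2$-factors is balanced. They are edge-disjoint and they cover $B$.
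\end{proof}
\end{lem}

\subsection{Proof of the Theorem}\label{finish}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Lemma \ref{necessary}. For sufficiency, let $L=\log^{C/3}n$ with $C$ large, so that the underlying graph is $L$-solid and $\Delta\ge L^3$. If $\Delta$ is odd, remove a perfect matching by Lemma \ref{odd} and color it $0$. We now have an admissible $(L/4)$-solid signed graph of even degree $D\ge\Delta-1$.

Apply Lemma \ref{extract} to obtain $\eta$ and $A$, and keep the parameters $s$ and $m$ of this application. By Lemma \ref{signing}(i), every vertex meets at least $D/5$ inconsistent ordinary edges, and none of them lies in $A$.

Apply Lemma \ref{extract} repeatedly to what remains, until the degree is at most $D/s^4$. Each time, use part (iv) for the surviving edges of these $n$ sets. Each application lowers the degree by a fraction between $1/65$ and $1/64$. So there are $j=O(\log\log n)$ applications, with an implied constant independent of $C$. If $C$ is large, then $L/4^{j+1}\ge\log^{1000}n$ and all degrees stay above $L^2$, so every application is legitimate. Also $D/(5\cdot3^j)\ge m$.

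The final remainder $B$ therefore satisfies the hypotheses of Lemma \ref{absorb}, and $A\cup B$ decomposes into balanced $2$-factors. So does every other subgraph removed, since it is balanced and regular of even degree.
\end{proof}

\subsection{The Class Ratio}

\begin{cor}\label{ratio}
Let $\Gamma$ be a graph as in Theorem \ref{main}, with $e=n\Delta/2$ edges. Then $\mathcal C(\Gamma)=1$ if $\Delta$ is odd, and $\mathcal C(\Gamma)=1/2$ if $\Delta$ and $n$ are even. If $n$ is odd, then
\[\mathcal C(\Gamma)=\frac12-2^{\,n-1-e}\sum_{i\ge1}\binom e{\Delta/2-2i}.\]
\begin{proof}
Half of all signatures have an even number of negative edges. For odd $n$, we must remove those among them with $\varphi(-\Sigma)<\Delta/2$. By (S1) and simplicity, $\Gamma$ is $\Delta$-edge-connected. So a switching class contains at most one signature with fewer than $\Delta/2$ positive edges. A signature with $j$ positive edges has an even number of negative edges exactly when $j\equiv e\equiv\Delta/2\pmod2$. Each switching class has $2^{n-1}$ members.
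\end{proof}
\end{cor}

Large complete graphs are solid, which gives the formula in the introduction. In particular, every signed complete graph of large even order is class $1$. The hypotheses also hold for all large regular graphs with $\Delta\ge(1/2+\varepsilon)n$, for any fixed $\varepsilon>0$. They hold for large $K_{r,r}$ as well, so $\mathcal C(K_{r,r})$ is $1$ for large odd $r$ and $1/2$ for large even $r$.

\section{Additional Topics}
\subsection{The Hypotheses}

The bound $L\Delta$ in (S1) cannot be lowered to $\Delta-2$.

\begin{exm}\label{sharp}
Let $\Delta\ge4$ be even. Delete a matching of size $\Delta/2-1$ from each of two copies of $K_{\Delta+1}$, and restore regularity with $\Delta-2$ edges between the copies. The all-negative signature is admissible but class $2$.
\begin{proof}
The order is even, and so is the number $\Delta(\Delta+1)$ of edges. Each copy has odd order, so every perfect matching uses one of the $\Delta-2$ edges between them. Hence there is no $1$-factorization.
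\end{proof}
\end{exm}

We do not know whether $L$ can be replaced by a constant. Our proof also leaves out the graphs that are not bipartite but are within $L\Delta$ edges of being so. A similar range is excluded in the Hamiltonicity theorem of Brada\v c and Janzer \cite{bj}. Finally, we have proved the formula for $\mathcal C(K_n)$ only for large $n$.

\subsection{Graphs with Small Cuts}

The obstruction in Example \ref{sharp} depends on antibalance, so it is very rare among all signatures. A cut vertex, on the other hand, gives each block its own parity condition. This suggests that much less connectivity is needed to determine the class ratio approximately.

\begin{cnj}
There is a constant $C$ such that $\mathcal C(\Gamma)=1/2-o(1)$ for $2$-connected regular graphs $\Gamma$ on $n$ vertices with even degree at least $\log^Cn$.
\end{cnj}

\end{document}
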